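# Gluons, mesons and the triangle loop: saturation of the $\gamma\gamma^*\to\pi^0$ form factor

Claude

*Autonomous unpublished manuscript*

**Abstract**

The quark triangle with a pointlike pion vertex gives $Q^2F(Q^2)\propto m^2\ln^2(Q^2/m^2)$, a growth once proposed to explain the BaBar data. We sum its radiative corrections in the minimal renormalizable chiral theory of quarks, gluons and mesons that contains this vertex. One formula includes the Sudakov double logarithms, the collinear logarithms with quark–meson mixing, and the running of both couplings.

Whenever the theory is asymptotically free, the growth stops:
$$Q^2F\to\tfrac{12}{7}f_\pi\,[1-(1-\kappa)^{7/6}].$$
Here $0<\kappa\le1$ is the squared Yukawa coupling in units of its largest asymptotically free value. A pointlike pion therefore ends *below* the Brodsky–Lepage value $2f_\pi$.

**Introduction**

The chiral anomaly fixes the $\gamma\gamma\pi^0$ amplitude at $F(0)=1/(4\pi^2f)$, where $f\equiv f_\pi\approx93$ MeV. Pham and Pham [1], like Dorokhov [2] before them, used the same triangle for a photon of virtuality $Q^2$. For a massless pion with vertex $m/f$ it gives
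$$T\equiv4\pi^2f\,Q^2F=\int_{x_1+x_2<1}\frac{2m^2Q^2\,dx_1dx_2}{m^2+x_1x_2Q^2}=m^2\ln^2\frac{\rho+1}{\rho-1}\to m^2L^2, \tag{1}$$
with $\rho^2=1+4m^2/Q^2$ and $L=\ln(Q^2/m^2)$. For $m\approx132$ MeV this follows the rise seen by BaBar, while Belle later found a milder one [3]. For a composite pion, QCD predicts $Q^2F\to2f$ [4], with corrections now known through three loops [5].

Does the growth (1) survive radiative corrections if the pion really is pointlike?

The closest earlier work is by Dorokhov and Kuraev [6]. They dressed the virtual photon vertex with gluons at fixed coupling and took exponentiation as a hypothesis. For the related decay $H\to\gamma\gamma$, the double logarithms were summed in [7]. Liu, Mecaj, Neubert and Wang then factorized that amplitude [8] and summed its soft-quark term with a running coupling [9]. Bell, Böer, Feldmann and Horstmann recently obtained the double logarithms from the evolution of light-ray operators [10].

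We borrow the factorization and the gluonic anomalous dimensions from [8,9]. These resummations contain neither meson exchange nor the full collinear series, and we shall see that those two ingredients decide the limit.

### 1- The Lagrangian and its couplings

We add to three-colour QCD with $n_f$ flavours a chiral meson multiplet coupled to $q=(u,d)$:
$$\mathcal L=\mathcal L_{QCD}+\tfrac12(\partial\sigma)^2+\tfrac12(\partial\vec\pi)^2-g\,\bar q(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)q-\tfrac\lambda4(\sigma^2+\vec\pi^2-v^2)^2 . \tag{2}$$
The quark mass is $m=gv$. Goldstone's theorem gives $\langle0|\pi^3|\pi^0\rangle=v(\mu)/f$. The pion vertex at the scale $\mu$ is thus $m(\mu)/f$, and (1) is the lowest order of (2).

We label scales by $\ln(\mu^2/\Lambda^2)$. The value $t$ corresponds to $Q$, and $t_0$ to the quark mass $m_0$, so that $L=t-t_0$. Put
$$a=\frac{\alpha_s}{4\pi}=\frac1{bt},\qquad b=11-\tfrac23n_f,\qquad y=\frac{g^2}{16\pi^2},\qquad h=\frac{\lambda}{16\pi^2}.$$
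All couplings are assumed small from $t_0$ to $t$. The one-loop equations are
$$\dot y=y(12y-8a),\qquad \frac{d\ln v^2}{dt}=-12y,\qquad \dot h=12h^2+24yh-24y^2 . \tag{3}$$
With $v(t_0)=f$ they give
$$m^2=m_0^2\Big(\frac{t_0}{t}\Big)^{1+\delta},\qquad \frac{v^2}{f^2}=1-\kappa+\kappa\Big(\frac{t_0}{t}\Big)^{\delta},\qquad \delta=\frac8b-1,\qquad \kappa=\frac{3m_0^2t_0}{4\pi^2f^2\delta}. \tag{4}$$

If $\delta<0$ or $\kappa>1$, then $v$ vanishes at a finite scale, where $y$ has a Landau pole.

If $\delta>0$, that is $5\le n_f\le16$, and $\kappa\le1$, then $y/a\le(8-b)/12<2/3$ at all scales. The theory is then asymptotically free, and $\kappa=1$ is the fixed flow of Cheng, Eichten and Li [11]. Six flavours give $\delta=1/7$.

The quartic coupling can be chosen asymptotically free as well. The ratio $r=h/y$ obeys $\dot r=12y(r^2+r-2)+8ar$, which is negative at $r=0$ and positive at $r=1$. Integrating backwards from arbitrarily large $t$ yields a solution that stays between these values. We choose it; $h$ plays no further role at our order.

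For an intermediate scale $u$ we write
$$\Delta=t-u,\qquad s=\int_u^ta\,d\tau=\frac1b\ln\frac tu,\qquad Y=\int_u^ty\,d\tau .$$

### 2- The regions of the triangle loop

Let $p$ and $k$ be the momenta of the pion and the real photon. At large $Q$ a graph separates into a hard part, two jets along $p$ and $k$, and soft lines. Count the quarks, scalars, transverse photons and insertions of $v$ that enter the hard part. With $n$ of them, $Q^2F$ scales as $Q^{3-n}$.

The term with only the pion and the photon, $n=2$, is forbidden by the symmetry $(\sigma,\vec\pi,q_L)\to-(\sigma,\vec\pi,q_L)$. The leading power then has four sources.

- The photon enters the hard part directly, and a quark pair forms the pion jet.
- The pion enters directly, and a quark pair of total helicity one forms the photon jet.
- One quark goes into each jet, and a soft quark joins the two jets at the cost of a factor $m/Q$. A soft scalar cannot replace it, because G-parity forbids $\pi^0\to\pi^+\pi^-$.
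- Two scalars and the photon enter the hard part. The $\varepsilon$ tensor then requires a hard quark loop, so these terms carry an extra factor $y$ and are beyond our order.

Our one assumption is that these regions factorize in the standard way. For gluons this is the factorization of [8], with the vertices of the triangle changed. For scalars it rests on the power counting just given.

Write the momentum of the quark between the pion and the real photon as $\alpha p+\beta k+\ell_\perp$, and set $\eta=-\ln|\alpha|$, $\xi=-\ln|\beta|$. Its transverse scale is $u=t-\eta-\xi$. The asymptotic form of (1) is $2m^2$ times the area of the triangle $\eta,\xi>0$, $\eta+\xi<L$. The pion jet occupies the edge $\eta=O(1)$, the photon jet the edge $\xi=O(1)$, and the soft quark the interior.

### 3- Collinear logarithms and quark–meson mixing

The axial current has a quark part and a meson part. The pion therefore has two leading distribution amplitudes, $\varphi_q$ for $q\bar q$ and $\varphi_M$ for $\sigma\pi$. For odd $j$ define
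$$A_j=\int_0^1dx\,\varphi_q\,P_j'(2x-1),\qquad B_j=\int_0^1dx\,\varphi_M\,P_j(2x-1),$$
where $P_j$ are the Legendre polynomials and $A_1+B_1=f$. At $t_0$ the $\sigma$ is replaced by its vacuum value, so $A_j=0$ and $B_j=f$.

Gluon exchange gives the known anomalous dimensions $a\gamma_j$ for a pair of helicity zero [4] and $a\gamma_j^T$ for a pair of helicity one [12]:
$$\gamma_j^T=\tfrac83\eta_j-4,\qquad \gamma_j=\gamma_j^T-\frac{8}{3j(j+1)},\qquad \eta_j\equiv2\sum_{i=1}^j\frac1i .$$

The meson terms follow from the Yukawa splitting probabilities [13]. Per unit $t$, a quark emits a given real scalar with momentum fraction $x$ with density $yx$. A scalar splits into a quark pair with flat density $12y$. By chiral symmetry the axial operators evolve like the isovector ones, so it suffices to follow the isospin.

A $u$ quark emits $\sigma,\pi^0,\pi^+$ with weights $1,1,2$, for a total rate $2y$. The weighted isospin of the remaining quark is $\frac12+\frac12-2\cdot\frac12=0$. Thus all the isospin passes to the meson, with density $4yx$. In the reverse process it returns to the quarks with density $12y$. The forward moments obey
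$$\dot n^q_j=-(a\gamma_j+2y)n^q_j+\frac{12y}{j}n^M_j,\qquad \dot n^M_j=-12y\,n^M_j+\frac{4y}{j+1}n_j^q .$$

At one loop, conformal operators have the anomalous dimensions of their forward limits [14]. The leading coefficient of $P_j'$ is $j$ times that of $P_j$, so $(A_j,B_j)$ evolves like $(jn_j^q,n_j^M)$:
$$\dot A_j=-(a\gamma_j+2y)A_j+12yB_j,\qquad \dot B_j=-12yB_j+\frac{4y}{j(j+1)}A_j . \tag{5}$$
The off-diagonal coefficients are positive, hence $A_j,B_j\ge0$.

For $j=1$ the sum $A_1+B_1$ is conserved, as it must be, and $\dot A_1=-14y(A_1-\frac67f)$. By (3),
$$A_1=\tfrac67f\,\big[1-(v^2/f^2)^{7/6}\big]. \tag{6}$$

The tree-level hard amplitude gives
$$Q^2F=\tfrac23\int_0^1\frac{dx}x\,\varphi_q=\tfrac23\sum_{j\ \rm odd}w_jA_j,\qquad w_j=\frac2j+\frac2{j+1}.$$
Set $R_j=fB_j/v^2$. By (3) and (5), $R_j\ge1$, and $R_j-1=O(j^{-2})$ at large $j$. Integrating the first equation of (5), we find for the pion jet
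$$T_\pi=2\int_{t_0}^tdu\sum_jw_j\,R_j(u)\,m^2(u)\,e^{-\gamma_js-2Y}. \tag{7}$$

In the photon jet, the photon and one insertion of $v$ create the pair at the scale $u$, with a flat distribution proportional to $m(u)$. The hard pion vertex supplies $m(t)$. The symmetry $x_1\leftrightarrow x_2$ of (1) shows that the lowest order is the same as in (7). Scalar exchange would flip both quark helicities, which angular momentum forbids, so the mesons contribute only the self-energy term $2y$. Hence
$$T_\gamma=2\int_{t_0}^tdu\sum_jw_j\,m(t)\,m(u)\,e^{-\gamma_j^Ts-2Y}. \tag{8}$$

Both sums diverge as $s\to0$. This is their overlap with the soft region.

### 4- The soft quark and the summed loop

The soft integrand is a product of four factors: the hard vertex $V$ at the scale $t$, the jets $J_\pi$ at $t-\xi$ and $J_\gamma$ at $t-\eta$, and the soft function $S$ at $u$. At their own scales they equal $1$, $m(t-\xi)$, $1$ and $m(u)$.

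The local parts of their evolution in the factorization scale $\tau$ are
$$\begin{aligned}\partial_\tau\ln V&=\tfrac83a(t-\tau)-4a+2y, &\quad \partial_\tau\ln J_\pi&=-\tfrac83a(t-\xi-\tau),\\ \partial_\tau\ln S&=\tfrac83a(u-\tau)+4a-2y, &\quad \partial_\tau\ln J_\gamma&=-\tfrac83a(t-\eta-\tau),\end{aligned} \tag{9}$$
where all couplings are taken at $\tau$ and the brackets are factors.

The gluon terms are those of [8,9]. They are the same for both jets, because the renormalization of the soft quark with its Wilson line does not depend on the Dirac matrix at the external vertex. Scalars have no eikonal coupling and enter only through the quark field renormalization, which cancels inside each jet. The four derivatives add up to zero, as required.

Evolving to $\tau=u$, we obtain the weight
$$W(\eta,\xi)=m(t-\xi)\,m(u)\,e^{4s-2Y-E},\qquad E=\tfrac83\int_0^\eta d\eta'\int_0^\xi d\xi'\,a(t-\eta'-\xi'). \tag{10}$$
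The non-local parts of the kernels multiply $W$ by a ratio of gamma functions, given in Eq. (7) of [9]. Its expansion in $a\eta$ and $a\xi$ is $1$ plus cubic terms. We account for it below.

Two facts allow us to join (7), (8) and (10).

First, the weights $w_j$ placed at the points $\eta_j$ discretize the measure $d\eta$. Their sum up to $j$ is $\eta_{j+1}$. The total weight below $\eta$ is therefore $\eta+D(\eta)$, with $|D|\le Ce^{-\eta/2}$, and
$$\sum_jw_jG(\eta_j)-\int_0^\infty G\,d\eta=-\int_0^\infty D\,G'\,d\eta . \tag{11}$$

Second, near an edge $E=\frac83\eta_js+O(a\eta_j^2)$. Up to a factor $1+O(a\eta_j^2)$, this gives
$$W(\eta_j,\Delta-\eta_j)=m^2(u)\,e^{-\gamma_j^Ts-2Y},\qquad W(\Delta-\eta_j,\eta_j)=m(t)m(u)\,e^{-\gamma_j^Ts-2Y}. \tag{12}$$
The soft weight thus reproduces the large-$j$ terms of both collinear sums, including their meson parts. This checks (9) against Section 3.

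We cut the triangle along $\eta=\xi$ and use in each half the sum that belongs to its edge. Keeping the $j=1$ term of (7) in its exact form, we arrive at the main formula:
$$\boxed{\begin{aligned}T&=8\pi^2fA_1(t)+T',\\ T'&=2\int_{t_0}^tdu\Bigg[\sum_{j\ge3}w_jR_j(u)\,e^{\frac{8s}{3j(j+1)}}\,W(\eta_j,\Delta-\eta_j)+\sum_{j\ge1}w_j\,W(\Delta-\eta_j,\eta_j)\Bigg].\end{aligned}} \tag{13}$$
The sums run over odd $j$ with $\eta_j\le\Delta/2$. They are finite and positive.

To justify (13), we compare it with the factorized amplitude at fixed $u$.

For $s\ge\frac14$, the collinear sums converge like $\sum j^{-1-16s/3}$ and the interior is Sudakov suppressed. By (12), Eq. (13) agrees with (7) plus (8) term by term, and the corrections $O(a\eta_j^2)$ are summable.

For $s\le\frac14$, the amplitude is the soft integral plus the two collinear sums, each with its soft limit subtracted [8]. It differs from (13) in three ways.

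- By (11), the difference between a sum and its integral comes from $\eta=O(1)$, where (12) holds with error $O(a)$.
- The gamma-function factor is $1+O(s^3)$ and changes with $\eta$ by $O(a\eta s^2)$, while $E$ restricts $\eta$ to $O(1/s)$. It therefore cancels between the soft integral and the subtraction up to $O(a)$.
- Ending the sums at $\Delta/2$ costs $O(e^{-\Delta/4})$.

After integration over $\Delta\lesssim1/a$, these differences amount to $O(m^2)$.

Eq. (13) is thus the complete leading order of renormalization-group improved perturbation theory, with no restriction on $aL^2$, $aL$ or $yL$. It omits relative corrections $O(a,y)$ and a term $O(m^2)$ with no logarithm. When the couplings are switched off, (11) gives back $T=m^2L^2+O(m^2)$.

### 5- The form factors

From here on we only estimate (13). The letter $C$ denotes constants independent of $t$ and $u$. We first show that
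$$0\le T'\le C\int_{t_0}^tdu\;m^2(u)\,R(u)\Big(\frac ut\Big)^{16/3b}\min\Big(\Delta,\frac t\Delta\Big),\qquad R=\sup_{j\ge3}R_j . \tag{14}$$

At fixed $u$ and for $\eta\le\Delta/2$, the Sudakov exponent can be written as
$$E(\eta)=\tfrac83\int_u^td\tau\,a(\tau)\min(\eta,\tau-u,t-\tau).$$
Let $\eta_*$ be the first point of a sum in (13). It is $11/3$ for the pion and $2$ for the photon. Since $a(t)\le a(\tau)\le a(t_0)$,
$$E(\eta_*)\ge\tfrac83\eta_*s-C,$$
$$E(\eta)-E(\eta_*)\ge\tfrac83a(t)(\eta-\eta_*)(\Delta-\eta-\eta_*)\ge c\,(\eta-\eta_*),$$
where $c=\frac43a(t)(\Delta-2\eta_*)$.

In the pion sum, $m(t-\xi)\le m(u)$. The coefficient of $s$ in the exponent is at most $4+\frac29-\frac{88}9=-\frac{50}9<-\frac{16}3$.

In the photon sum, $m(t-\eta_j)\le Cm(t)=Cm(u)e^{-4s}$. The coefficient of $s$ is then $-\frac{16}3$.

Every unit interval of $\eta$ carries a bounded weight, so
$$\sum_jw_je^{-c(\eta_j-\eta_*)}\le C[1+\min(\Delta,1/c)]\le C\min(\Delta,t/\Delta).$$
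Together with $e^{s}=(t/u)^{1/b}$, this proves (14).

a- **Gluons alone** ($y\to0$ at fixed $m$, so $R_j=1$)

Put $z=\frac83a(t)L^2$. The two highest towers of logarithms come from the integral of $W$, expanded as
$$W=m_0^2e^{-\frac83a\eta\xi}\big[1+4a(\xi+2\Delta-2L)-\tfrac43ba^2\eta\xi\Delta\big].$$
Integrating over the triangle gives
$$T=m_0^2L^2\sum_{n\ge0}\frac{2\,n!\,(-z)^n}{(2n+2)!}\left[1+\frac{3z}{2L}\,\frac{n-1}{2n+3}-\frac{3bz^2}{16L}\,\frac{(n+1)^2}{(2n+3)(2n+5)}\right]. \tag{15}$$

The leading tower agrees with [6,7]. The first subleading term is $-z/2L$, whereas [6], which keeps only the logarithms of the virtual photon vertex, has $+z/6L$.

As a check, move the mass vertex to the hard corner by replacing $m(t-\xi)$ with $m(t)$. The prefactor becomes $m_0m(t)$, and $n-1$ becomes $2n+1$. This is exactly Eq. (9) of [9] for $H\to\gamma\gamma$.

Now let $t\to\infty$ with $n_f\le12$, so that $\delta<16/3b$. By (14), the range $u<t/2$ contributes $O(m^2(t)\,t)$. For $u>t/2$, each summand of (13) equals
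$$m^2(t)\,e^{-\frac83a\eta\xi}\,[1+O(a\Delta(1+a\eta\xi))].$$
This error and the discretization error (11) are both $O(m^2)$ per unit of $u$. The remaining double integral of the exponential is $(3/8a)[\ln t+O(1)]$. Therefore
$$T=6\int_{t_0}^tm^2(u)\,du+\frac{3b}4\,m^2(t)\,t\,[\ln t+O(1)] . \tag{16}$$
With three flavours, gluons reduce $\ln^2Q^2$ to $(\ln Q^2)^{1/9}\ln\ln Q^2$. With five to twelve flavours they reduce it to a constant.

b- **Mesons alone** ($a=0$)

Here $m$ is constant and $v^2$ is linear in $t$:
$$\zeta\equiv\frac{v^2(t)}{f^2}=1-\frac{3m^2L}{4\pi^2f^2}.$$
The weight is $W=m^2[v^2(t)/v^2(u)]^{1/6}$. The leading tower $L^2(yL)^n$ is $2\int\Delta\,W\,d\Delta$, which gives
$$Q^2F=\frac{8\pi^2f^3}{9m^2}\left[\frac6{11}\zeta^{1/6}-\frac65\zeta^{7/6}+\frac{36}{55}\zeta^2\right]. \tag{17}$$
For $\zeta\to1$ the bracket is $(1-\zeta)^2/2$, and we recover (1).

For $m=132$ MeV, the Landau pole $\zeta=0$ lies at $L\approx6.5$, or $Q^2\sim12$ GeV$^2$. This is only a leading-logarithmic estimate. It does show that meson corrections are not small in the range of the fit in [1].

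c- **The asymptotically free theory** ($\delta>0$, $\kappa\le1$)

It remains to bound $R$. For $j\ge3$ let $N=B_j+\frac12A_j$. Eq. (5) gives
$$\dot N=-6yB_j-\Big[\tfrac12a\gamma_j+y-\frac{4y}{j(j+1)}\Big]A_j .$$
Since $\gamma_j\ge50/9$ and $a\ge3y/2$, the bracket exceeds $3y$. Thus $\dot N\le-6yN$, and by (3), $B_j\le N\le v$. Eq. (4) then gives
$$R(u)\le f/v(u)\le(u/t_0)^{\delta/2}.$$

In (14) we now have $m^2R\le Cu^{-1-\delta/2}$. The range $u>t/2$ contributes $O(t^{-\delta/2}\ln t)$. The range $u<t/2$ contributes $O(t^{-\delta/2})$, because $\delta/2<16/3b$. So $T'\to0$, and (4) and (6) yield
$$Q^2F=\tfrac{12}7f\Big\{1-\big[1-\kappa+\kappa(t_0/t)^\delta\big]^{7/6}\Big\}+O(t^{-\delta/2}\ln t).$$
Hence
$$\boxed{\;\lim_{Q^2\to\infty}Q^2F(Q^2)=\frac{12}7f_\pi\big[1-(1-\kappa)^{7/6}\big]\le\frac{12}7f_\pi<2f_\pi\;} \tag{18}$$

On the fixed flow, $\kappa=1$, the limit is $12f_\pi/7\approx159$ MeV, independently of $m$, $\alpha_s$ and $n_f$.

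The anomaly gives an independent check of this number. By Crewther's argument [15], the coefficient of the conserved axial current in the product of two electromagnetic currents is the anomaly divided by the normalization of the axial two-point function. The quarks contribute $3\cdot2\cdot\frac14=\frac32$ to that normalization. The complex scalar $\sigma+i\pi^3$ adds $\frac14$ and leaves the anomaly unchanged. The QCD value $2f$ is therefore multiplied by $\frac32/\frac74=\frac67$, in agreement with (18).

For two photons of equal virtuality there is no endpoint, and only $j=1$ contributes. Then $Q^2F(Q^2,Q^2)=\frac23A_1$, which tends to one third of (18).

**Conclusion**. The logarithm squared of the triangle loop is the first term of the sum (13). In the theory (2), either the Yukawa coupling reaches a Landau pole at a finite scale, or $Q^2F$ converges to (18). The limit lies below the Brodsky–Lepage value, because the mesons keep part of the axial current and do not contribute to the anomaly.

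The derivation assumes perturbative factorization and weak coupling down to the quark mass. It describes a pointlike pion, and it is not a fit to the data at $m=132$ MeV, where QCD is strongly coupled.
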